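\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\la{\langle}
\def\ra{\rangle}
\def\Aff{{\rm Aff}}
\def\Aut{{\rm Aut}}
\def\PAut{{\rm PAut}}
\def\Sym{{\rm Sym}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\PGaL{{\rm P\Gamma L}}
\def\AGL{{\rm AGL}}
\def\ord{{\rm ord}}

\title{Asymptotic Automorphism Groups of Cyclic Codes:\\ the Berger--Charpin Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly for which families of lengths almost all cyclic codes have permutation automorphism group generated by the shift and the Frobenius multiplier. This settles the Berger--Charpin conjecture. A length $n$ prime to $q$ is exceptional if some further permutation preserves every cyclic code of length $n$ over $\F_q$; these lengths are known explicitly. For every other length, we prove that the proportion of cyclic codes with a larger group is $O(2^{-e^{1/9}})$, where $e=\varphi(n)/\ord_n(q)$ and the implied constant is absolute. Conversely, the proportion tends to zero only if $e\to\infty$. In particular, the conjecture holds for primitive lengths and for a set of lengths of density one. We also show that for exceptional lengths it cannot be repaired by enlarging the expected group to the group common to all the codes.
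\end{abstract}

\section{Introduction}

Let $n$ be prime to the prime power $q$. Every cyclic code of length $n$ over $\F_q$ is invariant under the group $\Aff_q(n)$ generated by the shift $x\mapsto x+1$ and the Frobenius multiplier $x\mapsto qx$. The best known cyclic codes, such as the binary Hamming codes and the Golay codes, have many more automorphisms. Following work of Berger and Charpin \cite{BC}, Charpin \cite{Ch} conjectured in 1998 that this is rare, and that the group of a cyclic code is generally $\Aff_q(n)$. This is the analogue for codes of the conjecture of Babai and Godsil \cite{BG} on Cayley digraphs. Bienert and Klopsch \cite{BK} classified the primitive groups that arise from binary cyclic codes, Guenda and Gulliver \cite{GG} treated prime lengths, and Feng, Hollmann, Li and Xiang \cite{FHLX} treated irreducible cyclic codes. The closest work to ours is that of Wu and Xiang \cite{WX}, the first part of an announced series on when the conjecture holds. They identified the group $\Aut_q(n)$ of permutations that preserve all cyclic codes of length $n$. Using a theorem of Evdokimov and Ponomarenko \cite{EP}, they described the \emph{exceptional} lengths, for which $\Aut_q(n)\ne\Aff_q(n)$, and proved that these have density zero. This gives an obstruction to the conjecture, but does not say what happens in its absence. As far as we know, the conjecture has remained open even for binary codes of length $2^k-1$.

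In Section 3 we bound the proportion of cyclic codes with group larger than $\Aff_q(n)$, for all fields and all non-exceptional lengths (Theorem \ref{main}). We deduce that the conjecture holds along a sequence of lengths if and only if the lengths are eventually non-exceptional and $\varphi(n)/\ord_n(q)\to\infty$ (Theorem \ref{iff}). It therefore holds for primitive lengths, for almost all lengths, and for the codes of all lengths less than $q^k$ taken together (Corollary \ref{readings}). In Section 4 we show that the natural variant with $\Aut_q(n)$ in place of $\Aff_q(n)$ is false (Theorem \ref{variant}).

Our method comes from the proof by Bhoumik, Dobson and Morris \cite{BDM} that almost all circulant graphs have dihedral automorphism group. They use a structure theorem to show that an extra automorphism forces an extra multiplier or a generalized wreath structure, and then count orbits. We do the same with the spectrum of a code in place of the connection set. There are two new difficulties. First, their structure theorem concerns $2$-closed groups, and the group of a code need not be $2$-closed. We prove a substitute for arbitrary groups containing an $n$-cycle (Theorem \ref{structure}); see \cite{LP,Mu} for earlier work on such groups. Second, the number of codes can grow arbitrarily slowly with $n$, so no estimate may lose a factor depending on $n$. The proof relies on the classification of finite simple groups through Theorem \ref{jones}.

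Section 2 contains the background, the structure theorem and the counting lemmas.

\section{Preliminaries and tools}

We first fix notation and quote the results that we use. We then study groups containing an $n$-cycle, and end with three estimates.

Throughout, $q$ is a power of a prime $\ell$, $\gcd(n,q)=1$, $F$ is the algebraic closure of $\F_q$, and logarithms are to base $2$. Given a sequence of pairs $(q,n)$ with $n\to\infty$, we say that \emph{almost all} cyclic codes have a property if the proportion of cyclic codes of length $n$ over $\F_q$ that have it tends to $1$.

Let $\rho(x)=x+1$ on $\Z_n$, let $R=\la\rho\ra$, and let $R_v$ be the subgroup of $R$ of order $v$. For a unit $a$, put $\mu_a(x)=ax$. The normalizer of $R$ in $\Sym(\Z_n)$ consists of the \emph{affine} maps $x\mapsto ax+b$. Every block system of a group containing $R$ consists of the cosets of a subgroup of $\Z_n$. We write $\la q\ra$ for the subgroup of $\Z_n^*$ generated by $q$, while for a divisor $v$ of $n$, $\la v\ra$ is the additive subgroup $v\Z_n$.

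\begin{defin}
For a subspace $C$ of the space of functions $\Z_n\to\F_q$, let $\PAut(C)$ be the group of permutations $\sigma$ of $\Z_n$ with $\xi\circ\sigma\in C$ for all $\xi\in C$. We call $C$ a \emph{cyclic code} if $\rho\in\PAut(C)$. Put $\Aff_q(n)=\la\rho,\mu_q\ra$, and let $\Aut_q(n)$ be the intersection of the groups $\PAut(C)$ over all cyclic codes $C$. The length $n$ is \emph{exceptional} if $\Aut_q(n)\neq\Aff_q(n)$.
\end{defin}

Fix $\zeta\in F$ of order $n$, and put $\chi_j(x)=\zeta^{jx}$. The $F$-span of a cyclic code $C$ has a basis $\{\chi_j:j\in J\}$, and $J\subseteq\Z_n$ is the \emph{spectrum} of $C$. The possible spectra are the unions of \emph{cyclotomic cosets}, that is, of orbits of $\la q\ra$. So if there are $r$ cyclotomic cosets, then there are $2^r$ cyclic codes, and a uniformly random one is obtained by including each coset in $J$ independently with probability $1/2$. Moreover, $\sigma\in\PAut(C)$ if and only if
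\begin{equation}\label{rule}
j\in J\ \text{ and }\ \chi_i\text{ occurs in }\chi_j\circ\sigma\quad\Longrightarrow\quad i\in J.
\end{equation}
In particular, $\mu_a\in\PAut(C)$ if and only if $aJ=J$.

For $v\mid n$, let $O_v$ be the set of elements of order $v$ in $\Z_n$. The group $\Z_v^*$ acts regularly on $O_v$, which consists of $e_v=\varphi(v)/\ord_v(q)$ cyclotomic cosets. We write $e=e_n$, and note that $ev/n\le e_v\le e$. For $m\mid n$, put
$$U_m=\{a\in\Z_n^*: a\equiv1\pmod{n/m}\},$$
so that $|U_m|=\varphi(n)/\varphi(n/m)\ge\varphi(m)$.

The following is \cite[Theorem 6.1]{EP}, in the form given in \cite[Theorems A and B]{WX}.

\begin{thrm}\label{exc}
The length $n$ is exceptional if and only if $U_m\le\la q\ra$ for some $m\mid n$ such that $m$ is a prime at least $5$, or $m=3$ and $9\mid n$, or $m=4$ and $8\mid n$.
\end{thrm}

Theorems \ref{main} and \ref{iff} use only the easy ``if'' direction, which is seen as follows. If $\gcd(m,n/m)=1$, then $S_m\times1$ acting on $\Z_m\times\Z_{n/m}$ preserves every cyclic code. Otherwise $m$ is a power of a prime $p$ with $pm\mid n$. The map that adds $n/p$ to the multiples of $m$ and fixes all other points is then not affine, and satisfies (\ref{rule}) for every $J$.

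\begin{lem}\label{size}
The number of primes dividing $n$ is at most $2+\log e$. If $n$ is not exceptional, then $r\le e(4+\log e)^{2+\log e}$.
\end{lem}

\begin{proof}
If $n$ has $k$ odd prime divisors, then $\Z_n^*$ maps onto $\Z_2^k$, so $e\ge 2^{k-1}$. Now let $n$ be non-exceptional, and let $p^a$ divide $n$ exactly. If $p$ is odd and $a\ge2$, then $U_{p^{a-1}}$ is cyclic of order $p^{a-1}$, and meets $\la q\ra$ trivially by Theorem \ref{exc}. If $p=2$ and $a\ge4$, then $U_{2^{a-2}}$ is cyclic of order $2^{a-2}$, and meets $\la q\ra$ in at most two elements. So $a\le3+\log e$ in all cases, and the bound follows from $r=\sum_{v\mid n}e_v$.
\end{proof}

\begin{thrm}[\cite{Jo}]\label{jones}
A primitive group $X$ of degree $m$ that contains an $m$-cycle is one of the following:
\begin{enumerate}
\item a subgroup of $\AGL_1(m)$, with $m$ prime;
\item $A_m$ or $S_m$;
\item a group with $\PGL_d(s)\le X\le\PGaL_d(s)$, acting on the $m=(s^d-1)/(s-1)$ points of a projective space;
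\item $\PSL_2(11)$ or $M_{11}$ with $m=11$, or $M_{23}$ with $m=23$.
\end{enumerate}
\end{thrm}

Thus $X$ is affine of prime degree, or is $S_4$, or is almost simple with $2$-transitive socle. We need the following facts about representations.

\begin{thrm}\label{reps}
Let $E$ be a quasisimple group.
\begin{enumerate}
\item If $E/Z(E)=A_m$ with $m\ge9$, then every nontrivial irreducible $FE$-module has dimension at least $m-2$ \cite[Proposition 5.3.7]{KL}.
\item If $E/Z(E)=\PSL_d(s)$ with $d\ge3$ and $\ell\nmid s$, then, apart from finitely many pairs $(d,s)$, every nontrivial irreducible $FE$-module has dimension at least $(s^d-1)/(s-1)-d$ \cite{SZ,GT}.
\item If $s=\ell^t$, then the permutation module over $F$ of $\PGL_d(s)$ on projective points has composition length at most $(d-1)^t+1$ \cite[Theorem A]{BS}.
\end{enumerate}
\end{thrm}

\begin{lem}\label{cycle}
Let $X$ be an almost simple group from Theorem \ref{jones}, with socle $T$, and let $c\in X$ be an $m$-cycle. Then $|T\cap\la c\ra|\ge3$. Moreover, regarding $X$ as a subgroup of $\Aut(T)$, the centralizer of $c$ in $\Aut(T)$ is $\la c\ra$.
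\end{lem}

\begin{proof}
For the first claim it suffices that $m>2|X:T|$. This is clear unless $T=\PSL_d(s)$. In that case write $s=p^t$ with $p$ prime, so that $|X:T|\le t\gcd(d,s-1)$. If $d\ge3$, then $m>s^2>2t(s-1)$. If $d=2$, then $s\ge4$, and $s+1>2t\gcd(2,s-1)$.

Let $\alpha\in\Aut(T)$ commute with $c$. The centralizer of $T$ in $S_m$ is trivial. So if $\alpha$ is induced by an element of $S_m$, then this element commutes with $c$ and is a power of $c$. Automorphisms not so induced exist only for $A_6$ with $m=6$, for $\PSL_2(11)$ with $m=11$, and for $\PSL_d(s)$ with $d\ge3$. In the first case they do not preserve the class of $6$-cycles. In the second, a subgroup of order $11$ is self-centralizing in $\PGL_2(11)$.

In the third case $\alpha$ is a correlation of the projective space. Label the points by $\Z_m$ so that $c(i)=i+1$, and let $D$ be the hyperplane $\alpha(0)$. Then $\alpha(i)=D+i$, so $D$ is a nontrivial cyclic difference set. Also $\alpha^2=c^k$ for some $k$. As $\alpha$ preserves incidence, $-i\in D$ if and only if $i+k\in D$. But $-1$ is never a multiplier of a nontrivial cyclic difference set \cite{Ba}.
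\end{proof}

We now describe three ways in which $R$ can fail to be normal in a group.

\begin{defin}
Let $p\mid n$ be prime. A \emph{$p$-shift} is a permutation $x\mapsto x+f(x)$, where $f$ takes values in $\la n/p\ra$ and is constant on the cosets of $\la n/p\ra$. Its \emph{period} is the least period $w$ of $f$, a divisor of $n/p$. It is \emph{proper} if $w>1$ and $(p,w)\ne(2,2)$.
\end{defin}

When $4\mid n$ we put $\tau=\mu_{1+n/2}$. A $p$-shift that is not proper is a translation, or $\tau$, or $\rho^{n/2}\tau$.

\begin{defin}\label{types}
Let $R\le G\le\Sym(\Z_n)$.
\begin{enumerate}
\item $G$ is of \emph{wreath type} if it contains a proper $p$-shift for some $p$.
\item $G$ is of \emph{twisted type} if $8\mid n$, $\tau\in G$, and $G$ contains either $\mu_{1+n/4}$ or a map $\theta_a(x)=ax+\binom x2\frac n2$ with $a\in\Z_n^*$.
\item $G$ is of \emph{primitive type of degree $m$}, where $m\mid n$, if it has a subgroup $E$, normalized by $\rho$ and centralized by $\rho^m$, such that the group $T$ induced by $E$ on $\Z_m=\Z_n/\la m\ra$ satisfies one of the following: either $m=4$, $T=A_4$ and $|E|\le24$; or $E$ is quasisimple and $T$ is the socle of an almost simple group of degree $m$ from Theorem \ref{jones}.
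\end{enumerate}
\end{defin}

\begin{lem}\label{subnormal}
If $R$ is subnormal but not normal in some subgroup of $G$, then $G$ is of wreath type or of twisted type.
\end{lem}

\begin{proof}
Take the first term of an ascending subnormal series from $R$ that does not normalize $R$. It contains an element $g$ such that $g\rho g^{-1}$ is affine but not in $R$. Write $g\rho g^{-1}(x)=bx+a$, with $b\ne1$; then $\mu_b\in G$. This map is an $n$-cycle. So, by the Hull--Dobell theorem \cite{HD}, $a$ is a unit, $b\equiv1$ modulo every prime dividing $n$, and $b\equiv1\pmod 4$ if $4\mid n$. The units satisfying these congruences form a cyclic group.

If an odd prime $p$ divides the order of $b$, then $p^2\mid n$ and $\mu_{1+n/p}\in G$; this is a proper $p$-shift. If $4$ divides the order of $b$, then $16\mid n$, and $G$ contains $\mu_{1+n/4}$ and its square $\tau$. Otherwise $8\mid n$ and $\mu_b=\tau$. Then $\theta_a(x+1)=b\theta_a(x)+a$, so $g^{-1}\theta_a$ commutes with $\rho$. Hence $g^{-1}\theta_a\in R$ and $\theta_a\in G$.
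\end{proof}

The next result takes the place of the structure theorem used in \cite{BDM}.

\begin{thrm}\label{structure}
If $R\le G\le\Sym(\Z_n)$ and $R$ is not normal in $G$, then $G$ is of wreath, twisted or primitive type.
\end{thrm}

\begin{proof}
Suppose that $G$ is of neither of the first two types. Let $H\le G$ be minimal subject to containing $R$ as a non-normal subgroup. Then every proper subgroup of $H$ containing $R$ consists of affine maps. By Lemma \ref{subnormal}, no proper normal subgroup of $H$ contains $R$.

Let $Z=R_z$ be the largest subgroup of $R$ that is normal in $H$. Its centralizer in $H$ is normal and contains $R$, so $Z$ is central. Put $N=n/z>1$. We use bars for the action of $H$ on the set $\Z_N$ of $Z$-orbits, and let $K_0$ be the kernel. An element of $K_0$ acts as a translation on each $Z$-orbit. So $K_0$ is abelian, and is the direct product of $Z$ and the stabilizer of $0$. An element of prime order $p$ in this stabilizer is a $p$-shift, and must therefore be $\tau$. Hence $K_0/Z$ is a cyclic $2$-group, and $K_0$ lies in the hypercentre of $H$. Consequently, nilpotent subgroups of $\bar H$ have nilpotent preimages, and perfect subgroups of $H$ centralize $K_0$.

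Let $B=u\Z_N$ be a minimal block of $\bar H$ of size $m=N/u>1$, possibly all of $\Z_N$. The stabilizer of $B$ induces on $B$ a primitive group $X$, containing the $m$-cycle $c$ induced by $\rho^u$. Let $K$ be the kernel of the action of $H$ on the translates of $B$, which we simply call blocks. By Theorem \ref{jones} there are four cases.

\medskip\noindent\emph{Case 1: $m=2$.}
Here $\bar\rho^u$ is the only fixed-point-free element of $\bar K$, so $D=R_{2z}K_0$ is normal in $H$. The group $RK_0$ is nilpotent, so it normalizes $R$ by Lemma \ref{subnormal}. Hence $D/Z=R_{2z}/Z\times K_0/Z$, and this group has at most two involutions outside $K_0/Z$. So the normalizer of $R_{2z}$ has index at most $2$ in $H$. It is normal and contains $R$, so it equals $H$. This contradicts the choice of $Z$.

\medskip\noindent\emph{Case 2: $m=p$ is an odd prime and $X\le\AGL_1(p)$.}
The elements of $\bar K$ that act as translations on every block form a normal elementary abelian $p$-subgroup of $\bar H$. Its preimage is nilpotent, contains $R_{pz}$, and has orbits of length $pz$. Let $Q$ be the Sylow $p$-subgroup of this preimage, and let $p^a$ be the $p$-part of $z$. Then $Q$ is normal in $H$, contains $R_{p^{a+1}}$, and has orbits of length $p^{a+1}$.

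The subgroup $R_{p^a}$ is central in $Q$ with elementary abelian quotient. As $p$ is odd, $g\mapsto g^p$ is a homomorphism from $Q$ onto $R_{p^a}$. Its kernel $Q_1$ has index $p^a$ and contains every point stabilizer of $Q$, so the orbits of $Q_1$ have length $p$. Since $R_p\le Q_1$, the $p$-group $Q_1$ consists of $p$-shifts. None is proper, so $Q_1=R_p$. Thus $Q=R_{p^{a+1}}$, again contradicting the choice of $Z$.

\medskip\noindent\emph{Case 3: $X=S_4$.}
The group induced by $\bar K$ on $B$ is normal in $X$ and contains $c$, so it is $S_4$. Let $\bar M$ consist of the elements of $\bar K$ that act on every block as elements of the normal Klein four-group. It is normal in $\bar H$ and contains $\bar K''$, so it induces the whole Klein group on each block. The stabilizer of $B$ in $\bar M\bar R$ induces a group of order $8$ on $B$. Hence $\bar M\bar R\ne\bar H$, and $\bar M$ consists of affine maps.

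Choose $g(x)=ax+b$ in $\bar M$ with $g(iu)=(1-i)u$ for all $i$. Then $a\equiv-1\pmod4$, so $g$ acts on each block as a reflection without fixed points. Therefore $g(x)-x=\pm u$ for all $x$, and $a-1\in\{0,2u\}$ in $\Z_{4u}$. It follows that $u$ is odd. An affine map that fixes every block and is trivial on $B$ is now the identity, so $\bar M$ is faithful on $B$. An element of $\bar K$ that is trivial on $B$ therefore centralizes $\bar M$, and so lies in $\bar M$ and is trivial. Thus $\bar K\cong S_4$.

Suppose that $K_0\ne Z$. The involutions of $K_0$ with fixed points are then $\tau$ and $\rho^{n/2}\tau$, so $H$ preserves the partition into even and odd points. As $u$ is odd, this partition splits $B$, contrary to the primitivity of $X$. So $K_0=Z$, and $K$ is a central extension of $S_4$. Put $E=K'$. Then $|E|\le24$, since the Schur multiplier of $S_4$ has order $2$. The automorphism of $\bar K$ induced by $\rho$ fixes $c$, so it is conjugation by a power of $c$. Hence $\rho^4$ centralizes $K/Z$, and so centralizes $E$. Reduction modulo $4$ maps $B$ bijectively onto $\Z_4$, so $E$ induces $A_4$ on $\Z_4$, as required.

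\medskip\noindent\emph{Case 4: $X$ is almost simple, with socle $T$.}
The group induced by $\bar K$ on $B$ contains $T$, and $X/T$ is solvable. So the last term of the derived series of $\bar K$ is a subdirect product of $u$ copies of $T$. It is therefore a direct product of diagonal subgroups $T_1,\dots,T_k\cong T$ with disjoint supports. These supports form a block system, so we may assume that $T_1$ has support $k\Z_N\supseteq B$. We identify $T_1$ with $T$ by restriction to $B$.

Let $E$ be the last term of the derived series of the preimage of $T_1$ in $H$. It centralizes $K_0$, so it is quasisimple with $E/Z(E)=T$. On each $Z$-orbit outside $k\Z_n$ it induces an abelian group, so it fixes every point outside $k\Z_n$. The element $\rho^k$ normalizes $E$, and induces an automorphism $\alpha$ of $T$ with $\alpha^{u/k}=c$. By Lemma \ref{cycle}, $\la\alpha\ra=\la c\ra$, and hence $\gcd(m,u/k)=1$.

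Let $A$ be the preimage of $T\cap\la c\ra$ in $E$. The map $g\mapsto[g,\rho^k]$ is a homomorphism $A\to Z(E)$, so its kernel $A_0$ has order at least $|T\cap\la c\ra|\ge3$. Each element of $A_0$ commutes with $\rho^k$, and so acts as a translation on $k\Z_n$. Thus $\la A_0,R\ra$ is solvable. It is therefore a proper subgroup of $H$, and consists of affine maps. If $k>1$, then every $g\in A_0$ fixes $1$ and $-1$, so $2g(0)=g(1)+g(-1)=0$. This gives $|A_0|\le2$, a contradiction.

So $k=1$. Then $\rho^m$ centralizes $E/Z(E)$, and hence the perfect group $E$. Finally, $\gcd(m,u)=1$, so reduction modulo $m$ maps $B$ bijectively onto $\Z_m$, and $E$ induces $T$ on $\Z_m$.
\end{proof}

\begin{lem}\label{orbits}
There is an absolute constant $\kappa$ with the following property. If $E$ is as in Definition \ref{types}(3), then its orbits are the cosets of $\la n/b\ra$, for some $b\mid n$ with $\gcd(m,n/b)=1$ and $b\le\kappa m^3$.
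\end{lem}

\begin{proof}
The orbits are blocks of $ER$, so they are the cosets of some $\la n/b\ra$. As $E$ is transitive on $\Z_m$, we have $\gcd(m,n/b)=1$. Since $b\le|E|$, we may ignore finitely many $T$. The stabilizer in $E$ of the set $m\Z_n$ commutes with $\rho^m$, so it induces on that set a cyclic group of order $b/m$. Hence $b/m\le|Z(E)|\,|T_0:T_0'|$, where $T_0$ is a point stabilizer in $T$. With finitely many exceptions, each factor is at most $2$ for $A_m$ and at most $s-1$ for $\PSL_d(s)$; see \cite[Theorem 5.1.4]{KL} for the Schur multipliers.
\end{proof}

For groups of wreath type, the spectrum satisfies the condition that defines generalized wreath circulants in \cite{BDM}.

\begin{lem}\label{wreath}
If $\PAut(C)$ contains a $p$-shift of period $w$, then $J\setminus\la p\ra$ is a union of cosets of $\la n/w\ra$.
\end{lem}

\begin{proof}
Let the shift be $x\mapsto x+f(x)$, and let $\Phi$ be the additive group generated by the translates of $f$. For each $g\in\Phi$, the map $x\mapsto x+g(x)$ lies in $\PAut(C)$, and sends $\chi_j$ to $\chi_j\cdot(\chi_j\circ g)$. Let $j\in J\setminus\la p\ra$. Then $\chi_j$ is faithful on $\la n/p\ra$, so the functions $\chi_j\circ g$ form a multiplicative group that separates the points of $\Z_w$. They therefore span all functions on $\Z_w$, including $\chi_t$ for every $t\in\la n/w\ra$. Hence $j+t\in J$.
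\end{proof}

We turn to counting. All probabilities refer to a uniformly random cyclic code of length $n$ over $\F_q$, and all implied constants are absolute.

\begin{defin}
A cyclic code with spectrum $J$ is \emph{typical} if the following hold for $v=n$, and also for $v=n/2$ when $n$ is even.
\begin{enumerate}
\item[(A)] If $L\le\Z_v^*$ properly contains $\la q\ra$, then some $L$-orbit on $O_v$ has at least one tenth and at most nine tenths of its elements in $J$.
\item[(B)] If a prime $p$ divides $v$ exactly once, then for some $j\in O_v$ the set $j+\la n/p\ra$ meets both $J$ and its complement.
\end{enumerate}
\end{defin}

\begin{lem}\label{typical}
The probability that $C$ is not typical is $O(2^{-e/6})$.
\end{lem}

\begin{proof}
Fix $v$ and $L$, and put $h=|L:\la q\ra|\ge2$. Each of the $e_v/h$ orbits of $L$ consists of $h$ cyclotomic cosets of equal size. Consider the probability that a given orbit has less than one tenth or more than nine tenths of its elements in $J$. It is $2^{1-h}$ if $h\le10$, and at most $2^{1-0.53h}$ if $h>10$, by the entropy bound for binomial sums. In both cases it is at most $2^{-2h/5}$. There are at most $2^{\log^2e}$ choices for $L$, and $e_v\ge e/2$. So (A) fails with probability at most $2^{\log^2e-e/5}$.

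In (B), each set $j+\la n/p\ra$ contains an element of $O_{v/p}$. So if (B) fails for $p$, then $J\cap O_v$ is determined by $J\cap O_{v/p}$. By Lemma \ref{size}, (B) fails with probability at most $(2+\log e)2^{-e/2}$.
\end{proof}

\begin{lem}\label{local}
Let $m$ and $b$ divide $n$, with $\gcd(m,n/b)=1$. Let $\sigma(x)=x+f(x)$ be a permutation, where $f$ takes values in $\la n/b\ra$ and has period dividing $m$. If $\sigma\notin\Aut_q(n)$, then $\sigma\in\PAut(C)$ with probability at most $2^{-e/(10b^2)}$.
\end{lem}

\begin{proof}
We have $\chi_j\circ\sigma=\chi_j\cdot(\chi_j\circ f)$. The second factor depends only on $j$ modulo $b$, and is a combination of the $\chi_t$ with $t\in\la n/m\ra$. As $\sigma\notin\Aut_q(n)$, there are $j$ and $t$ such that $\chi_t$ occurs in $\chi_j\circ f$ and $j+t\notin\la q\ra j$. Choose $i\equiv j\pmod b$ with $\gcd(i,n)=\gcd(j,b)$. Then $j$ is a multiple of $i$ in $\Z_n$.

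Write $n=n_1n_2$, where $n_2$ is the largest divisor of $n$ prime to $m$. Then $m\mid n_1\mid b$ and $n_2\mid t$. Suppose that $(q^k-1)i=t$ for some $k$. Then $(q^k-1)j\equiv t\pmod{n_1}$, because $i\equiv j\pmod{n_1}$. Also $(q^k-1)j\equiv0\equiv t\pmod{n_2}$, because $j$ is a multiple of $i$. This contradicts the choice of $j$, so $i+t\notin\la q\ra i$.

Let $V$ be the group of units $a\equiv1\pmod b$. For $a\in V$ we have $ai\equiv j\pmod b$ and $at=t$. So if $\sigma\in\PAut(C)$, then (\ref{rule}) gives
\begin{equation}\label{implication}
ai\in J\ \Longrightarrow\ a(i+t)\in J\qquad(a\in V).
\end{equation}
Both $\gcd(i,n)$ and $\gcd(i+t,n)$ divide $b$, and $V$ has index at most $b$ in $\Z_n^*$. Hence the cyclotomic cosets of $i$ and of $i+t$ each have at least $e/b^2$ images under $V$. Choose a maximal family $a_1,\dots,a_h\in V$ such that the $2h$ cyclotomic cosets of the elements $a_\nu i$ and $a_\nu(i+t)$ are distinct. For every $a\in V$, one of $ai$ and $a(i+t)$ lies in one of these cosets, so $4hb^2/e\ge1$. The $h$ corresponding instances of (\ref{implication}) are independent events of probability $3/4$, and $(3/4)^{e/(4b^2)}\le2^{-e/(10b^2)}$.
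\end{proof}

\begin{lem}\label{defining}
Let $m\mid n$ exceed a suitable absolute constant. The probability that $\PAut(C)$ is of primitive type of degree $m$, with $T=\PSL_d(s)$ acting on projective points for some power $s$ of $\ell$, is at most $2^{-m/(3\log m)}$.
\end{lem}

\begin{proof}
The words of $C$ of period dividing $m$ form a uniformly random cyclic code $C_0$ of length $m$, and $C_0$ is invariant under $T$. Write $s=\ell^t$. From $m>2^{t(d-1)}$ we get $dt\le2\log m$ and $(d-1)^t\le m^{2/3}$. As $\ell^{dt}\equiv1\pmod m$, every cyclotomic coset modulo $m$ has at most $dt$ elements. So there are at least $2^{m/(2\log m)}$ cyclic codes of length $m$.

There are $O(\log m)$ choices for $(d,s)$. The subgroup $T$ of $\Sym(\Z_m)$ is normalized by $\rho$, so it is determined by a choice of $m$-cycle in $\PGaL_d(s)$ to play the role of $\rho$. This gives $2^{O(\log^2m)}$ possible groups $T$.

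Fix one of them. By Theorem \ref{jones}, $T\la\rho\ra$ contains $\PGL_d(s)$, so by Theorem \ref{reps}(3) its permutation module has at most $m^{2/3}+1$ composition factors. Since $\rho$ has distinct eigenvalues, a submodule is determined by its composition factors. The probability is therefore at most $2^{O(\log^2m)+m^{2/3}-m/(2\log m)}$.
\end{proof}

\section{Non-exceptional Lengths}

In this section we determine the sequences of lengths for which the following conjecture holds. We first show that a typical code has few ways to acquire extra automorphisms. We then prove the main estimate (Theorem \ref{main}) and its converse (Theorem \ref{iff}).

\begin{conj}[Berger--Charpin \cite{BC,Ch}]\label{conj}
Almost all cyclic codes $C$ satisfy $\PAut(C)=\Aff_q(n)$.
\end{conj}

\begin{lem}\label{firsttwo}
Let $n$ be non-exceptional and let $C$ be typical. Then every affine map in $G=\PAut(C)$ lies in $\Aff_q(n)$, and $G$ is of neither wreath type nor twisted type.
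\end{lem}

\begin{proof}
Let $v\in\{n,n/2\}$ be an integer. By (A), a unit that leaves $J\cap O_v$ invariant is a power of $q$ modulo $v$. Taking $v=n$ proves the first claim. We also note that if $8\mid n$, then the following is impossible:
\begin{equation}\label{impossible}
1+n/2\in\la q\ra,\quad\text{and}\quad 1+n/4\text{ is a power of $q$ modulo }n/2.
\end{equation}
Indeed, (\ref{impossible}) implies $U_4\le\la q\ra$, contrary to Theorem \ref{exc}.

Suppose that $G$ is of twisted type. Then $1+n/2\in\la q\ra$. If $\mu_{1+n/4}\in G$, then (\ref{impossible}) holds. So $\theta_a\in G$ for some $a$, and
$$\chi_j(\theta_a(x))=\chi_{aj}(x)\,(-1)^{j\binom x2}.$$
Both $\chi_{n/4}$ and $\chi_{-n/4}$ occur in the function $(-1)^{\binom x2}$. By (\ref{rule}), $J\cap O_n$ is invariant under $a(1+n/4)$, while $J\cap O_{n/2}$ is invariant under $a$. This again gives (\ref{impossible}).

Suppose that $G$ contains a proper $p$-shift of period $w$. By Lemma \ref{wreath}, $J\setminus\la p\ra$ is a union of cosets of $\la n/w\ra$; note that $O_n$ is disjoint from $\la p\ra$. Let $p'$ be a prime dividing $w$. By (B) with $v=n$, the square of $p'$ divides $n$. So $U_{p'}=1+\la n/p'\ra$ leaves $J\cap O_n$ invariant, and lies in $\la q\ra$. By Theorem \ref{exc}, $p'=2$. Thus $w$ is a power of $2$, $4\mid n$, and $1+n/2\in\la q\ra$.

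If $p=2$, then $4\mid w$ and $8\mid n$, and the same argument gives $U_4\le\la q\ra$, a contradiction. If $p$ is odd, then $O_{n/2}$ is also disjoint from $\la p\ra$, and (B) with $v=n/2$ shows that $8\mid n$. For $j\in O_{n/2}$ we have $(1+n/4)j=j+n/2$. So $1+n/4$ leaves $J\cap O_{n/2}$ invariant, and (\ref{impossible}) holds.
\end{proof}

\begin{lem}\label{cross}
There is an absolute constant $m_1$ with the following property. Let $n$ be non-exceptional, let $C$ be typical, and suppose that $\PAut(C)$ is of primitive type of degree $m>m_1$. Then $T=\PSL_d(s)$, acting on projective points, for some power $s$ of $\ell$.
\end{lem}

\begin{proof}
Otherwise, for large $m$, either $T=A_m$, or $T=\PSL_d(s)$ with $\ell\nmid s$. Let $j\in O_n$, and let $W$ be the span of the $\chi_i$ with $i\in j+\la n/m\ra$. This is an eigenspace of $\rho^m$, so it is an $ER$-module of dimension $m$. It is the sum of $m$ lines, one supported on each residue class modulo $m$, and $E$ permutes these lines nontrivially. As $E$ is perfect, it acts nontrivially on some $ER$-composition factor $W_0$ of $W$.

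We claim that $\dim W_0\ge m-2\log m$. This follows from Theorem \ref{reps} unless $T=\PSL_2(s)$. In that case, for large $s$, $|Z(E)|$ is prime to $s$, so $E$ has an elementary abelian Sylow subgroup $P$ of order $s$. It acts nontrivially and diagonalizably on $W_0$. By Theorem \ref{jones}, $ER$ induces on $\Z_m$ a group containing $\PGL_2(s)$, so the normalizer of $P$ in $ER$ is transitive on the nontrivial characters of $P$. Hence $\dim W_0\ge s-1=m-2$.

The intersection of $W$ with the $F$-span of $C$ is a submodule, so its dimension or its codimension is at most $2\log m$. The set $jU_m$ lies in $j+\la n/m\ra$ and has at least $\varphi(m)$ elements. For large $m$, it therefore has less than one tenth or more than nine tenths of its elements in $J$. As $J$ is invariant under $q$, the same is true of $jL$, where $L=U_m\la q\ra$. But an integer $m>12$ is divisible by $8$, by $9$, or by a prime at least $5$. So $L\ne\la q\ra$ by Theorem \ref{exc}, and (A) fails.
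\end{proof}

\begin{thrm}\label{main}
There is an absolute constant $c_0$ such that, for every prime power $q$ and every non-exceptional length $n$ prime to $q$, the proportion of cyclic codes $C$ of length $n$ over $\F_q$ with $\PAut(C)\ne\Aff_q(n)$ is at most
$$c_0\,2^{-e^{1/9}},\qquad\text{where } e=\frac{\varphi(n)}{\ord_n(q)}.$$
\end{thrm}

\begin{proof}
We may assume that $e$ is large. Put $m_0=e^{1/8}$. By Lemma \ref{typical}, it suffices to count typical codes with $\PAut(C)\ne\Aff_q(n)$. For such a code, Lemma \ref{firsttwo} and Theorem \ref{structure} show that $\PAut(C)$ is of primitive type of some degree $m$.

By Lemmas \ref{cross} and \ref{defining}, the proportion of codes for which this happens with $m>m_0$ is at most
$$\sum_{m>m_0}2^{-m/(3\log m)}=O\big(2^{-e^{1/9}}\big).$$

Now let $m\le m_0$. The group $T$ is not contained in the affine group of $\Z_m$, so $E$ contains a non-affine permutation $\sigma$. As $n$ is not exceptional, $\sigma\notin\Aut_q(n)$. The function $f(x)=\sigma(x)-x$ has period dividing $m$. By Lemma \ref{orbits}, it takes values in $\la n/b\ra$, where $\gcd(m,n/b)=1$ and $b\le\kappa m_0^3$. Given $m$ and $b$, there are at most $b^m$ such functions. By Lemma \ref{local}, the proportion of codes in this case is at most
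$$m_0\,(\kappa m_0^3)^{m_0+1}\,2^{-e/(10\kappa^2m_0^6)}
=2^{O(e^{1/8}\log e)-e^{1/4}/(10\kappa^2)}=O\big(2^{-e^{1/9}}\big).\qedhere$$
\end{proof}

\begin{thrm}\label{iff}
Conjecture \ref{conj} holds along a sequence of pairs $(q,n)$ with $n\to\infty$ if and only if $n$ is exceptional for only finitely many terms and $\varphi(n)/\ord_n(q)\to\infty$.
\end{thrm}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. If $n$ is exceptional, then no code has group $\Aff_q(n)$. If $n$ is non-exceptional and $e$ is bounded along a subsequence, then $r$ is bounded along it, by Lemma \ref{size}. The repetition code, whose group is $S_n$, then accounts for a proportion $2^{-r}$ that is bounded away from zero.
\end{proof}

The word ``generally'' in the original conjecture admits several readings. The next result confirms three of them.

\begin{cor}\label{readings}
Fix $q$.
\begin{enumerate}
\item Conjecture \ref{conj} holds along the primitive lengths $n=q^k-1$.
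\item Conjecture \ref{conj} holds along a set of lengths of relative density one in the integers prime to $q$.
\item Among all cyclic codes over $\F_q$ whose length is prime to $q$ and less than $q^k$, the proportion with $\PAut(C)=\Aff_q(n)$ tends to $1$ as $k\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
(1): Here $e=\varphi(n)/k\to\infty$. Also $n$ is not exceptional, as observed in \cite{WX}. Indeed, if $m$ is as in Theorem \ref{exc} and $h=|U_m|$, then $n/m$ divides $q^{k/h}-1$. So $m\ge2^h-1$, whereas $h\ge\max(3,m-1)$.

(2): The exceptional lengths have density zero \cite[Theorem C]{WX}. The number of prime divisors of $n$ tends to infinity along a set of density one, and so does $e$, by Lemma \ref{size}.

(3): Put $Y=q^k$. There are at least $2^{(Y-1)/k}$ codes of length $Y-1$, so the lengths with $r\le0.9Y/k$ contribute a negligible proportion. By Lemma \ref{size} and Theorem \ref{main}, it suffices to show that, for large $k$, these include all exceptional lengths $n<Y$.

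Let $m$ be as in Theorem \ref{exc}, and let $p$ be the prime dividing $m$. By the divisor bound, only $o(Y/k)$ elements of $\Z_n$ have order less than $Y^{0.9}$. Let $j$ have order $v\ge Y^{0.9}$. Its cyclotomic coset has at least $\log_qv\ge0.9k$ elements. If $p\nmid j$, then $U_m$ acts freely on this coset and fixes $mj$. The coset then has at least
$$\max(3,m-1)\cdot\max(1,\log_q(v/m))\ge2k$$
elements, for large $k$. At least half of the elements of $\Z_n$ are prime to $p$, so
$$r\le\Big(\frac1{1.8}+\frac14+o(1)\Big)\frac Yk<0.9\,\frac Yk.\qedhere$$
\end{proof}

\section{Exceptional Lengths}

For an exceptional length, the smallest group that a cyclic code could have is $\Aut_q(n)$, and Wu and Xiang \cite{WX} propose it as the group to be expected. One might hope that almost all codes have this group whenever the number of codes tends to infinity. For non-exceptional lengths this is true, by Lemma \ref{size} and Theorem \ref{main}. In general it is false.

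\begin{thrm}\label{variant}
Fix $q$ and a prime $p\nmid q$. Along the lengths $n=p^k$, the number of cyclic codes tends to infinity, and almost all of them satisfy $\PAut(C)\ne\Aut_q(n)$.
\end{thrm}

\begin{proof}
Clearly $r\ge k+1$. Choose a power $q'>1$ of $q$ with $q'\equiv1\pmod{p^2}$, and let $p^h$ divide $q'-1$ exactly. For every $k$, the group $\la q\ra$ contains all units congruent to $1$ modulo $p^h$. In particular, $e_v\le p^h$ for all $v\mid n$.

For $0\le i\le k-2$, let $\sigma_i$ exchange the coefficients of $p^i$ and $p^{i+1}$ in the base $p$ expansion of $x$. It does not preserve the cyclic code of all words of period dividing $p^{i+1}$, so $\sigma_i\notin\Aut_q(n)$. The function $\sigma_i(x)-x$ is divisible by $p^i$ and has period dividing $p^{i+2}$. So if $j$ has order at most $p^i$, then $\chi_j\circ\sigma_i=\chi_j$. If $j$ has order at least $p^{i+h+2}$, then the characters occurring in $\chi_j\circ\sigma_i$ have indices in $j+\la n/p^{i+2}\ra\subseteq\la q\ra j$.

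By (\ref{rule}), $\sigma_i\in\PAut(C)$ whenever $J$ has no element of any of the orders $p^{i+1},\dots,p^{i+h+1}$. This event has probability at least $2^{-(h+1)p^h}$, and the events with $i$ a multiple of $h+1$ are independent. As $k\to\infty$, the probability that none of them occurs tends to $0$.
\end{proof}

We have not determined the sequences of exceptional lengths along which almost all cyclic codes have group $\Aut_q(n)$.

\end{document}
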